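\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title{Ordinal Multidimensional Scaling and Unfolding\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniqueness theory of ordinal multidimensional scaling concerns samples that fill a region of $\R^d$, whose size is therefore exponential in $d$. We show that a size linear in $d$ is enough. For $n\ge Cd$ random points from a broad class of distributions, with $d$ at least polylogarithmic in $n$, every embedding in $\R^d$ that respects the triadic comparisons is close to a similar copy of the true configuration. Outside an arbitrarily small fraction of the points, the relative error is $d/n^2$ up to a power of $\log(n/d)$, and this rate is optimal. We also treat internal unfolding, and comparisons that are missing or erroneous.
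\end{abstract}

\section{Introduction}

{\em Ordinal multidimensional scaling (MDS)} places $n$ items in $\R^d$ using only statements of the form ``item $i$ is closer to item $j$ than to item $k$''. In {\em internal unfolding}, individuals rank objects and both are to be placed. In {\em external unfolding}, the objects have already been placed. These methods rest on the premise that enough comparisons force the metric structure.

Shepard \cite{shepard} argued for this premise in a continuum model. Kleindessner and von Luxburg \cite{kvl} and Arias-Castro \cite{ac} proved it for samples that become dense in a domain. Arias-Castro, Berenfeld and Kane \cite{abk} weakened the assumptions and covered both forms of unfolding, and Coda and Arias-Castro \cite{coda} treated the sphere. The error bounds in \cite{ac} are powers of the Hausdorff distance between the sample and the domain. That distance is at least of order $n^{-1/d}$, so the bounds are informative only when $n$ is exponential in $d$.

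Practice suggests that far fewer items are needed. In the simulations of Young \cite{young}, metric information is recovered once the number of pairs is large compared with the number of coordinates, that is, once $n/d$ is large. Kruskal and Wish \cite{kw} recommend about four items per dimension. The experiments of Ellenberg and Jain \cite{ej} point to an error of order $n^{-2}$ in each dimension they tried. Embeddings are now commonly learned from comparisons in hundreds of dimensions, where no sample is dense.

The available high-dimensional results answer other questions. Alon et al.\ \cite{alon} show that order $nd$ comparisons suffice to predict further comparisons, which does not say that the geometry is recovered. Jain, Jamieson and Nowak \cite{jjn} do recover distances, but from noisy answers whose probabilities are a known function of those distances.

\subsection{Contribution and Content}

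We work in the realizable setting, with random points, and ask the following.
\begin{quote}
{\em How many items does it take for the comparisons to determine a configuration in dimension $d$, and how accurately do they determine it?}
\end{quote}
Our main result is Theorem~\ref{thm:mds}. It shows that $n\ge Cd$ items suffice, provided that $d$ is at least a power of $\log n$. Relative to the size of the configuration, any exact embedding has error $d/n^2$ on most points and at most $\sqrt d/n$ on every point, up to powers of $\log(n/d)$. The first rate is optimal (Proposition~\ref{prp:lower}), and the number of items is optimal up to the constant $C$. Apart from its dimension, nothing is assumed about the embedding.

The result is stable. If an embedding violates a fraction $\eps$ of the comparisons, its squared distances are an affine function of the true ones, up to a standardized error of about $\eps+d/n^2$ on most pairs. As a consequence, about $nd$ noisy comparisons recover the distances on an interval scale, without a parametric model for the noise (Corollary~\ref{cor:noise}). Together with Theorem~\ref{thm:internal}, this addresses in high dimensions the problems left open in the discussion of \cite{abk}: error bounds for internal unfolding, missingness, and noise.

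The proof is a compression argument. Suppose that a low-rank matrix is ordered like the distance matrix, but that its rows are not affine functions of the squared distances. The residuals from a robust linear fit form another low-rank matrix. Adding its columns in groups and keeping only signs gives an object with a very short description. Monotonicity forces this object to correlate with a nonlinear function of the sample, and a tail bound shows that no object with so short a description can do that.

Several ingredients are borrowed. Counting sign patterns of low-rank matrices goes back to \cite{afr}. The robust fit is modeled on Huber's joint estimate of location and scale \cite{huber}. The tail bound is in the spirit of the level-$k$ inequalities \cite{odonnell}, and the noise-like behavior of the nonlinear part of a kernel matrix is known from \cite{cs}.

Section~\ref{sec:external} treats external unfolding with imprecise objects. Section~\ref{sec:internal} treats internal unfolding and contains the main argument. Section~\ref{sec:mds} treats MDS, and Section~\ref{sec:discussion} discusses what remains open.

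\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\avg$ for an average over a finite set, and $\varphi$ for the standard normal density. The Euclidean and operator norms are denoted $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_F$.

Fix $K\ge3$. A random vector in $\R^d$ is {\em regular} if it has the form $\mu+\gamma$, where $\gamma$ is standard normal and independent of $\mu$, $\|\E\mu\|\le K\sqrt d$, and $\mu$ satisfies the logarithmic Sobolev inequality
\[
\Ent f(\mu)^2\le K\,\E\|\nabla f(\mu)\|^2\quad\text{for all smooth } f .
\]
Up to translation and scaling, and for suitable $K$, this covers all normal distributions with bounded condition number. One may also take $\mu$ to be strongly log-concave, uniform on a cube, or any Lipschitz image of a normal vector. The positive constants $C,c$ depend only on $K$ and may change from line to line. Throughout, $d\ge C$. We use three standard facts.

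\medskip\noindent{\bf (F1)} The logarithmic Sobolev inequality is preserved by products and by Lipschitz maps. It implies the Poincar\'e inequality and sub-Gaussian concentration of Lipschitz functions \cite{ledoux}. A regular vector $y$ thus has covariance between $\mathrm I$ and $C\mathrm I$, and $\E\|y\|^2\asymp d$. For a fixed point $a$ and unit vector $v$, the variables $\ip vy$ and $\|y-a\|^2/\sqrt d$ have marginal and joint densities bounded by $C$. To see this, condition on $\mu$ and recall that a noncentral $\chi^2_k$ density is at most $C/\sqrt k$.

\medskip\noindent{\bf (F2)} Let $x_1,\dots,x_m$ be iid, regular and centered, and let $X_S$ be the matrix with rows $x_i$, $i\in S$. For $t\ge|S|$, with probability at least $1-e^{-t}$,
\begin{equation}\label{rip}
\big\|X_SX_S^\top-(\E\|x_1\|^2)\,\mathrm I\big\|\le C(\sqrt{dt}+t).
\end{equation}
Indeed, for a unit vector $v$, the variable $\|X_S^\top v\|$ is Lipschitz with second moment $\E\|x_1\|^2$, and one takes a union bound over a $1/4$-net. With probability at least $1-1/m$, \eqref{rip} therefore holds for all $S$ at once, with $t=3|S|\log(em/|S|)$.

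\medskip\noindent{\bf (F3)} By Warren's theorem \cite{warren,tools}, $s$ polynomials of degree at most $2$ in $v\le s$ real variables have at most $(Cs/v)^v$ sign patterns, zeros allowed. In particular, the $a\times b$ matrices of rank at most $r$ have at most $\exp\big(C(a+b)r\log(3+\min(a,b)/r)\big)$ sign patterns.

\medskip
We also use the Vapnik--Chervonenkis (VC) inequality, symmetrization and contraction, for which see \cite{blm}.

\section{External Unfolding}\label{sec:external}

In external unfolding, a single individual is to be located from a ranking of known objects. Uniqueness for dense objects is proved in \cite{abk}, and error bounds for a Gaussian design of paired comparisons are proved in \cite{md}. We need a version in which the objects are known only approximately, and up to half of them are not known at all.

\subsection{Discrete Setting}

Let $x$ be the individual and $y_1,\dots,y_n$ the objects. We are given approximations $y_j'$ for $j$ in some set $A\subset[n]$, and we look for $x'$ such that
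\begin{equation}\label{ext}
\|x-y_j\|<\|x-y_k\|\ \Rightarrow\ \|x'-y_j'\|\le\|x'-y_k'\|,\quad\text{for all } j,k\in A.
\end{equation}

\subsection{High-Dimensional Setting}

\begin{theorem}\label{thm:external}
Let $y_1,\dots,y_n$ be iid regular, let $x$ be regular and independent of them, and suppose that $n\ge Cd$. With probability at least $1-e^{-cd}$, the following holds. If $|A|\ge n/2$, if $\|y_j'-y_j\|\le h\le c$ for all $j\in A$, and if $x'$ satisfies \eqref{ext}, then $\|x'-x\|\le C\sqrt d\,(h+1/n)$.
\end{theorem}

\begin{proof}
Condition on $x$, with $\|x\|\le C\sqrt d$. Write $x'-x=\lambda\sqrt d\,v$ with $\|v\|=1$ and $\lambda>0$, and set
\[
g_j=(\|x-y_j\|^2-\E\|x-y_j\|^2)/\sqrt d,\qquad \zeta_j=-2\ip v{y_j-\E y_j}.
\]
By (F1) and (F2), there is a constant $R$ such that, whatever $v$ is, at most $n/5$ indices have $\max(|g_j|,|\zeta_j|)>R$. Remove them from $A$. Squaring in \eqref{ext} gives, for $j,k\in A$,
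\[
g_j<g_k\ \Rightarrow\ g_j+\lambda\zeta_j\le g_k+\lambda\zeta_k+Ch(1+\lambda).
\]
Let $\beta>0$ be a small constant. If $h$ is small enough and $\lambda/(h+1/n)$ is large enough, then $g_j<g_k$ implies $\zeta_j-\zeta_k\le\beta n(g_k-g_j)+\beta$. When $A$ is sorted by $g_j$, the sequence $\zeta_j$ then has total variation at most $C\beta n$.

Cut $[-R,R]$ into $k=\lceil\sqrt\beta\,n\rceil$ equal intervals. The points $(g_j,\zeta_j)$, $j\in A$, lie in a union of $k$ rectangles, one above each interval, of total area at most $C\sqrt\beta$. By (F1), the corresponding subset of $\R^d$ has probability at most $C\sqrt\beta$. As $v$ and the rectangles vary, these subsets form a class of VC dimension at most $C(d+k)$, by (F3). With probability $1-e^{-cn}$, none of them contains more than a fraction $C\sqrt\beta+C\sqrt{(d+k)/n}+0.1<0.3$ of the objects. This contradicts $|A|\ge0.3n$.
\end{proof}

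\section{Internal Unfolding}\label{sec:internal}

In internal unfolding, neither the $m$ individuals nor the $n$ objects have known positions. Uniqueness in a dense limit is studied in \cite{abk}, and \cite{cyz} gives error bounds for binary responses with a known link. The problem is related to matrix completion through an unknown monotone link \cite{gbw}, and to the notion of monotone rank \cite{lien}.

\subsection{Discrete Setting}

Let $D_{ij}=\|x_i-y_j\|^2$. The {\em discordance} of an $m\times n$ matrix $H$ is
\[
\dis(H)=\frac1{mn^2}\,\#\{(i,j,k): D_{ij}<D_{ik}\text{ and }H_{ij}\ge H_{ik}\}.
\]
The squared distances of a competing configuration in $\R^p$ form a matrix of rank at most $p+2$. We use nothing else about it, so the vector model of preference and moderately overspecified dimensions are covered as well.

\begin{remark}\label{rem:quadric}
Positions cannot be identified when $n<d(d+1)/2$, because of a classical ambiguity of bipartite frameworks \cite{bolker}. There is a symmetric matrix $Q\ne0$ with $y_j^\top Qy_j=0$ for all $j$. If $A$ is positive definite with $A^2=\mathrm I+tQ$, then replacing $(x_i,y_j)$ by $(A^{-1}x_i,Ay_j)$ only adds a constant to each row of $D$. The goal is therefore to recover each row of $D$ on an interval scale.
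\end{remark}

\subsection{Continuum Setting}

In high dimensions, the squared distance from an individual to a random object, once standardized, is nearly of the form $\theta+z$, where $z$ is standard normal and independent of $\theta$. We first study this limit model.

\begin{lemma}\label{lem:cont}
Let $\theta$ be a real random variable satisfying a logarithmic Sobolev inequality with constant $C$. Let $z$ be standard normal and independent of $\theta$, and put $t=\theta+z$. For $F:\R\to[-1,1]$, let $\alpha=F*\varphi$ and $V=F^2*\varphi$. Then
\begin{align}
\min_{a,b}\E(F(t)-at-b)^2&\le C\,\E\big(F(t)-\alpha(\theta)-\alpha'(\theta)z\big)^2,\label{gap}\\
\E V(\theta)^2&\le\big(\E F(t)^2\big)^{1+c}.\label{hyper}
\end{align}
\end{lemma}

\begin{proof}
The first three Hermite coefficients of $z\mapsto F(\theta+z)$ are $\alpha(\theta)$, $\alpha'(\theta)$ and $\alpha''(\theta)/\sqrt2$. Hence $\E\alpha''(\theta)^2\le2R$, where $R$ is the expectation on the right of \eqref{gap}. Two applications of the Poincar\'e inequality give $a,b$ with $\E(\alpha'(\theta)-a)^2\le CR$ and $\E(\alpha(\theta)-a\theta-b)^2\le CR$. This proves \eqref{gap}.

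For \eqref{hyper} we use Herbst's argument, assuming as we may that $V>0$. The ratio $V'/V$ is the mean of a distribution whose density is at most $\varphi/V$. By Jensen's inequality, $e^{sV'/V}\le e^{s^2/2}/V$ for all $s$, so $(V'/V)^2\le2\log(1/V)$. Let $\phi(s)=\log\E V(\theta)^s$. The logarithmic Sobolev inequality for $V^{s/2}$ gives $s\phi'-\phi\le-Cs^2\phi'$. On $[1,2]$ we have $\phi\le\phi(1)\le0$, and so $\phi'\le c\,\phi(1)$. Thus $\phi(2)\le(1+c)\phi(1)$.
\end{proof}

\subsection{High-Dimensional Setting}\label{sec:main}

Let $x_1,\dots,x_m$ be iid, regular and centered. We consider two models at once. In the {\em unfolding model}, $y_1,\dots,y_n$ are iid regular and independent of the $x_i$. In the {\em MDS model}, $m=n$ and $y_i=x_i$. For $\delta\in(0,1/2)$, define
\[
\Lambda=\log(3+n/d),\qquad\Gamma=(\Lambda/\delta)^{C_*},
\]
where $C_*$ is a large constant depending only on $K$. Our assumptions are
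\begin{equation}\label{regime}
\min(m,n)\ge\Gamma d,\qquad d\ge\Gamma\log n,\qquad 0\le\eps\le1/\Gamma .
\end{equation}
For fixed $\delta$ and $m=n$, the first holds as soon as $n/d$ exceeds a constant, and the second as soon as $d$ exceeds a power of $\log n$. Note that $\sqrt d$ is the order of the fluctuations of $D_{ij}$.

\begin{theorem}\label{thm:internal}
Assume \eqref{regime}. In either model, the following holds with probability at least $1-\delta$. For every matrix $H$ of rank at most $Kd$ with $\dis(H)\le\eps$, there are $a_i>0$ and $b_i\in\R$ such that
\[
|a_iH_{ij}+b_i-D_{ij}|\le\Gamma\sqrt d\,\Big(\eps+\frac d{n\min(m,n)}\Big)
\]
for all but a fraction $\delta$ of the pairs $(i,j)$.
\end{theorem}

We prove this through three lemmas, after fixing some conventions. Let
\[
L=\lceil(\Lambda/\delta)^{C_1}\rceil,\qquad M=L^6,\qquad N=L^{C_2}.
\]
We choose $C_1$ large, then the integer $C_2$ large, and then $C_*$ so that $\Gamma\ge N^{10}$. The constants $C,c$ do not depend on these choices. {\em Here $o(1)$ denotes a quantity bounded in absolute value by $CL^CN^{-c}$.} Finitely many such bounds occur, so we may take each to be at most $L^{-2}$. By Markov's inequality, a nonnegative variable with mean $o(1)$ is $o(1)$ with probability $1-o(1)$. Set
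\[
\tau=N^3\Big(\eps+\frac d{n\min(m,n)}\Big),\quad m_1=\min(m,\lfloor n/N\rfloor),\quad n_1=\Big\lfloor\frac{\min(n,1/\tau)}N\Big\rfloor,\quad B=\frac M{n_1\tau}.
\]
Then $n_1\ge N$ and $B\ge M$, while $\tau$, $n_1\tau$, $\eps/\tau$ and $Bd/m_1$ are all $o(1)$.

Write $y_k=\mu_k+\gamma_k$, $\varrho^2=\E\|y_k\|^2$ and $u_i=-x_i/\|x_i\|$. We standardize the rows of $D$:
\[
g_{ik}=\frac{D_{ik}-\|x_i\|^2-\varrho^2}{2\|x_i\|}=\theta_{ik}+z_{ik},\qquad
\theta_{ik}=\frac{\|y_k\|^2-\varrho^2}{2\|x_i\|}+\ip{u_i}{\mu_k},\qquad z_{ik}=\ip{u_i}{\gamma_k}.
\]
The matrix $g$ has rank at most $d+1$. In the MDS model, the entry $k=i$ is left out of all averages over row $i$.

Given $H$, call row $i$ {\em good} if there are $a>0$ and $b$ with $|aH_{ij}+b-g_{ij}|\le N\tau$ for all but $n/L$ indices $j$. Call it {\em active} if it is not good and contains fewer than $n^2/4$ discordant pairs. For any vector $r_i=(r_{ij})_j$, define
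\begin{equation}\label{scores}
\psi_i(v)=\E\sign\Big(v+\xi+\sum_{l=2}^Ls_lr_{ik_l}\Big),\qquad w_{ij}=\psi_i(r_{ij}),\qquad e_i=\avg_jw_{ij}^2.
\end{equation}
Here $\xi$ is standard normal, the $s_l$ are random signs, the $k_l$ are uniform column indices, and all are independent. The function $\psi_i$ is an odd, increasing, $1$-Lipschitz bijection from $\R$ to $(-1,1)$.

\begin{lemma}\label{lem:scores}
For each active row $i$ there are $\kappa,a,b$ such that the residuals $r_{ij}=\kappa H_{ij}-ag_{ij}-b$ satisfy:
\begin{itemize}
\item[(i)] $\avg_jw_{ij}=\avg_jw_{ij}g_{ij}=0$;
\item[(ii)] $c/L\le e_i\le1/(4L)$;
\item[(iii)] if $0<g_{ik}-g_{ij}\le\tau$ and $H_{ij}<H_{ik}$, then $w_{ik}\ge w_{ij}-1/N$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$. The function $\Phi(r)=\E|\xi+\sum_{l=1}^Ls_lr_{k_l}|$ is strictly convex and coercive, and its gradient is a positive multiple of $w$. For $\kappa\ge0$, let $r(\kappa)$ minimize $\Phi$ among the vectors $\kappa H-ag-b$. Then (i) holds, $r(\kappa)$ is continuous, and $r(0)=0$. Let $Q(\kappa)=\avg_j\min(r_j(\kappa)^2,1)$.

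Suppose that $Q(\kappa)<1/(4L)$ for all $\kappa$. Along a sequence $\kappa\to\infty$ we have $|r_j(\kappa)|\le1$ on a fixed set containing all but $n/(4L)$ indices. Dividing by $\kappa$ shows that $H$ is an affine function of $g$ on that set. If the slope is positive, the row is good. Otherwise it has at least $n^2/4$ discordant pairs. Both cases are excluded, so $Q(\kappa)=1/(4L)$ for some $\kappa>0$, which we now fix.

The sum $S=\sum_{l\ge2}s_lr_{k_l}$ satisfies $\E\min(S^2,1)\le LQ(\kappa)=1/4$, as one sees by first averaging over the signs. Hence $\psi'(v)=2\E\varphi(v+S)\ge c$ on $[-1,1]$. So $c\min(|v|,1)\le|\psi(v)|\le\min(|v|,1)$, which gives (ii).

We have $|r_j|\le1$ for all but $n/(4L)$ indices. If $a\ge1/(N\tau)$, dividing by $a$ would show that the row is good. So $a<1/(N\tau)$. In the situation of (iii), $r_k-r_j\ge-\max(a,0)\tau\ge-1/N$, and (iii) follows.
\end{proof}

Consider a set $I$ of $m_1$ rows, a set $J$ of $n_1$ columns, and a set $T$ of $L\lfloor(n-m_1-n_1)/L\rfloor$ further columns. In the MDS model we take $I$ disjoint from $J\cup T$. For a fixed choice of these sets, the points they index are independent.

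Call $f:\R\to\R$ {\em admissible} if $|f|\le B$ and $\int|f|\le2M$. Let $f^{[\ell]}$ be $f$ minus its Hermite components of degree less than $\ell$. Let $U_\rho f(v)=\E f(\rho v+\sqrt{1-\rho^2}\,\xi)$, which multiplies the component of degree $l$ by $\rho^l$. The {\em size} of $f$ is $\sigma(f)=\big\|U_{1/2}|f|\big\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\varphi)$. The Hermite coefficients of $f$ of degree at most $2$ are bounded by $4\sigma(f)$, and $\sigma(f)\le CM$.

Let $\Sigma$ be the covariance matrix of $x_1$. Call $\gamma\in\R^d$ {\em typical} if $\|\gamma\|^2\le2d$ and $|\gamma^\top\Sigma\gamma-\tr\Sigma|\le C\sqrt{d\log n}$. All the $\gamma_k$ are typical with probability $1-o(1)$.

\begin{lemma}\label{lem:tail}
There is a constant $c_0$ such that, with probability $1-o(1)$, the points $(x_i)_{i\in I}$ have the following property. Let $(f_i)_{i\in I}$ be admissible, with $\sigma^2=\avg_i\sigma(f_i)^2$. Let $1/N\le\lambda\le c_0/\Lambda$ and $\ell\in\{1,2\}$. Let $\gamma$ be standard normal and $z_i=\ip{u_i}\gamma$. Then the probability that $\gamma$ is typical and
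\begin{equation}\label{tail}
\big|\avg_if_i^{[\ell]}(z_i)\big|>C(\lambda\Lambda)^{(2\ell-1)/4}\sigma+o(1)
\end{equation}
is at most $3e^{-\lambda d}$.
\end{lemma}

\begin{proof}
Let $p$ be the least even integer above $\lambda d$. By (F2), $\|x_i\|^2\asymp d$ for all $i\in I$. Also, for every $S\subset I$ with $|S|\le p$, the covariance matrix of $z_S$ is within $\rho^2:=C\sqrt{\lambda\Lambda}$ of the identity in operator norm. Choose $c_0$ so that $\rho\le1/2$. We can then write $z_S=\sqrt{1-\rho^2}\,\xi_S+\rho z'_S$ in distribution. Here $\xi_S$ is standard normal, and $z_S'$ is an independent normal vector with standard marginals and covariance at most $2\mathrm I$. For such a vector, $\E\prod_i|\phi_i(z_i')|\le\prod_i\|\phi_i\|_2$ for all functions $\phi_i$, by \cite[Theorem 1]{cdp}. Integrating over $\xi_S$ first, we obtain
\begin{equation}\label{holder}
\Big|\E\prod_{i\in S}\phi_i(z_i)\Big|\le\prod_{i\in S}\|U_\rho\phi_i\|_2 .
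\end{equation}

Let $\tilde f_i=f_i^{[j]}$ with $j\in\{1,3\}$. We have $\|U_\rho\tilde f_i\|_2\le(2\rho)^j\sigma(f_i)$. Since $|\tilde f_i(z)|\le|f_i(z)|+CM(1+z^2)$ and $U_\rho|f_i|^k\le2MB^{k-1}$, we also have $\|U_\rho(\tilde f_i^k)\|_2\le k!\,M(CB)^{k-1}$ for $k\ge2$. Put $b=(2\rho)^j\sigma$. Expanding the power and using \eqref{holder} gives, for $0<t\le c/B$,
\begin{align*}
\E\Big(\sum_i\tilde f_i(z_i)\Big)^p&\le p!\,t^{-p}\prod_i\Big(1+t(2\rho)^j\sigma(f_i)+\sum_{k\ge2}M(CB)^{k-1}t^k\Big)\\
&\le p!\,t^{-p}\exp(m_1bt+Cm_1MBt^2).
\end{align*}
Take $t=p/(m_1b')$, where $b'=b+\sqrt{pMB/m_1}+CpB/m_1=b+o(1)$. Then $\avg_i\tilde f_i(z_i)$ has $L^p$ norm at most $Cb'$, and it exceeds $eCb'$ in absolute value with probability at most $e^{-p}$. With $j=1$ this settles the case $\ell=1$. With $j=3$ it reduces the case $\ell=2$ to the component of degree two.

That component is $\avg_i\beta_i(z_i^2-1)$, where $|\beta_i|\le CM$ and $\avg_i\beta_i^2\le C\sigma^2$. It equals
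\[
\gamma^\top A\gamma-\tr A+\bar\beta\,(\gamma^\top\Sigma\gamma-\tr\Sigma),\qquad
A=\avg_i\frac{\beta_i}{\|x_i\|^2}(x_ix_i^\top-\Sigma),\quad\bar\beta=\avg_i\frac{\beta_i}{\|x_i\|^2}.
\]
The last term is $o(1)$ when $\gamma$ is typical. We bound two norms of $A$, uniformly in $(\beta_i)$.

First, $\|A\|_F\le(CM/d)Z$, where $Z=\sup_{\|Q\|_F\le1}\avg_i|\ip Q{x_ix_i^\top-\Sigma}|$. Each term in this average has mean at most $C$, by the Poincar\'e inequality. Symmetrization and contraction give $\E Z\le C+Cd/\sqrt{m_1}$. So $\|A\|_F\le o(1)/\sqrt d$ on an event of probability $1-o(1)$ that does not depend on $(\beta_i)$.

Second, let $\pi(s)\le\min(1,C\sigma^2/s^2)$ be the fraction of indices with $|\beta_i|>s$. Applying (F2) to these level sets gives
\[
\big\|\avg_i|\beta_i|x_ix_i^\top\big\|\le CMd/m_1+C\int_0^\infty\pi(s)\log(e/\pi(s))\,ds\le C\sigma+o(1).
\]
So $\|A\|\le(C\sigma+o(1))/d$. By the Hanson--Wright inequality, with probability at least $1-2e^{-\lambda d}$,
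\[
|\gamma^\top A\gamma-\tr A|\le C\sqrt{\lambda d}\,\|A\|_F+C\lambda d\|A\|\le C\lambda\sigma+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uniform}
Condition on points $(x_i)_{i\in I}$ as in Lemma~\ref{lem:tail}, on $(y_j)_{j\in J}$, and on $(\mu_k)_{k\in T}$. Consider a family of at most $e^{\kappa nd}$ arrays $(f_{ik})_{i\in I,k\in T}$ of admissible functions, where $\kappa\ge1/N$. Fix $\lambda$ and $\ell$ as in Lemma~\ref{lem:tail}. With probability at least $1-e^{-n}$, each array has at most $4\kappa n/\lambda$ columns $k$ for which $\gamma_k$ is typical and \eqref{tail} holds.

In particular, if $\kappa=o(1)$, then with probability $1-o(1)$ each array satisfies
\begin{equation}\label{lln}
\avg_if_{ik}(z_{ik})=\avg_i\int f_{ik}\varphi+o(1)\quad\text{for all but } o(1)n\text{ columns } k.
\end{equation}
\end{lemma}

\begin{proof}
The $\gamma_k$ are independent. A union bound over arrays and sets of columns bounds the failure probability by $e^{\kappa nd}6^ne^{-4\kappa nd}\le e^{-n}$. For \eqref{lln}, take $\ell=1$ and $\lambda=\sqrt\kappa$.
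\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:internal}]
In Steps 1 and 2 we fix $(I,J,T)$ and define an event of probability $1-o(1)$ that does not involve $H$.

\medskip\noindent{\em Step 1: reduction to the continuum model.}
We may assume that $\|x_i\|^2\asymp d$ and $|\ip{u_i}{\E\mu_k}|\le C\sqrt{\log n}$ for all $i\in I$. Condition on these points. Let $y^\circ_{ik}=y_k-z_{ik}u_i$ and
\[
\theta^\circ_{ik}=\varrho(\|y_{ik}^\circ\|-\varrho)/\|x_i\|+\ip{u_i}{\mu_k}.
\]
This is a $C$-Lipschitz function of $(\mu_k,\gamma_k)$ and is independent of $z_{ik}$, so Lemma~\ref{lem:cont} applies to it. Moreover,
\[
2\|x_i\|(\theta_{ik}-\theta_{ik}^\circ)=z_{ik}^2+2z_{ik}\ip{u_i}{\mu_k}+(\|y_{ik}^\circ\|-\varrho)^2,
\]
so $\E(\theta_{ik}-\theta^\circ_{ik})^2\le C(\log n)/d=o(1)$. Let $q_i$ be the density of $\theta^\circ_{ik}+z_{ik}$. It is $1$-Lipschitz and has variance between $1$ and $C$.

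Let $J_i$ be the set of $j\in J$ such that $|g_{ij}-g_{ij'}|>2\tau$ for every other $j'\in J$. With probability $1-o(1)$, all but a fraction $o(1)$ of the rows $i\in I$ satisfy the following.
\begin{itemize}
\item[(T1)] $|J_i|\ge(1-o(1))n_1$, and the empirical law of $(g_{ij})_{j\in J}$ is within $o(1)$ of $q_i$ in the $1$-Wasserstein distance.
\item[(T2)] $\avg_{k\in T}\phi(\theta_{ik})z_{ik}^l=\E\phi(\theta_{ik}^\circ)z_{ik}^l+o(1)$, for $l=0,1,2$ and all $1$-Lipschitz $\phi$ with $|\phi|\le1$.
\end{itemize}
Indeed, by the density bound in (F1), $j\notin J_i$ has probability at most $Cn_1\tau$. For the other claims, replace $\theta$ by $\theta^\circ$, at an expected cost $o(1)$. Then write the test function as an integral of indicators of half-lines, weighted by its derivative. The empirical average of each indicator has standard deviation at most $C/\sqrt{n_1}$ times the square root of a sub-Gaussian tail probability, and this bound is integrable.

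\medskip\noindent{\em Step 2: test functions.}
Consider the $I\times J$ matrices $\hat w$ obtained as follows. Start from a matrix of rank at most $(K+2)d$, apply to each row an increasing bijection $\R\to(-1,1)$, and round towards zero to a multiple of $N^{-1/2}$. Such a matrix is determined by $C\sqrt N$ sign patterns of matrices of rank at most $Cd$. By (F3), there are at most $\exp(C\sqrt N(m_1+n_1)d\Lambda)=e^{o(1)nd}$ of them.

Let $\omega_i=\min(1/q_i,M)$, which is $M^2$-Lipschitz. For each $\hat w$, define
\[
f_i(t)=\frac1{n_1\tau}\sum_{j\in J_i}\omega_i(g_{ij})\,\hat w_{ij}\,\mathbf 1\{0<\sign(\hat w_{ij})(t-g_{ij})\le\tau\}.
\]
Let $f_i^\sharp$ be the same sum with the factor $\hat w_{ij}$ replaced by $\hat w_{ij}^2$, and let $\bar f_i(t)=B\sum_{j\in J_i}\mathbf 1\{|t-g_{ij}|\le\tau\}$. These functions are admissible, and $\bar f_i$ dominates the other two. Put $f_{ik}(z)=f_i(\theta_{ik}+z)$ and $\sigma_k^2=\avg_i\sigma(f_{ik})^2$.

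Next, consider the $I\times T$ matrices $\Psi_{ik}=s_k\sign R_{i,G(k)}$. Here the $s_k$ are signs, $G(k)$ is the group of $k$ in a partition of $T$ into groups of size $L$, and $R$ is an $m_1\times(|T|/L)$ matrix of rank at most $(K+3)d$. By (F3), their number is at most $(2n)^n\exp(C(m_1+n/L)d\Lambda)\le e^{Cnd\Lambda/L}$. Put
\[
Y_k=\avg_{i\in I}\Psi_{ik}f_{ik}^{[2]}(z_{ik}).
\]

We wish to apply Lemma~\ref{lem:uniform}, but the shift $\theta_{ik}$ depends on $\gamma_k$. It does so only through $\|y_k\|^2$, which is at most $n^2$ with probability $1-o(1)$. We round this number to a multiple of $n^{-10}$ and treat the rounded values as part of the index of the family. This multiplies the size of the family by at most $n^{13n}=e^{o(1)nd}$. With probability $1-o(1)$, no difference $g_{ik}-g_{ij}$ is within $n^{-9}$ of $0$ or $\pm\tau$. Rounding then changes no value of a test function at $g_{ik}$, and it changes Hermite coefficients and sizes by $o(1)$. We leave it out of the notation.

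With probability $1-o(1)$, the following now hold for all $\hat w$ and $\Psi$.
\begin{itemize}
\item[(E1)] The shifts of $|f_i|$ and of $f_i^\sharp$ by $\theta_{ik}$ satisfy \eqref{lln}.
\item[(E2)] For every $k\in T$, $\avg_i\bar f_i(g_{ik})\le CM$ and $\avg_iz_{ik}^2\le C$. Hence also $\avg_i|f_{ik}^{[2]}(z_{ik})|\le CM$.
\item[(E3)] For each $\lambda\ge1/L$ of the form $2^{-j}c_0/\Lambda$, $j\ge0$, the set $T_\lambda$ of columns with $Y_k>C(\lambda\Lambda)^{3/4}\sigma_k+o(1)$ has at most $C\Lambda n/(L\lambda)$ elements.
\end{itemize}
Here (E1) and (E3) come from Lemma~\ref{lem:uniform}. The first bound in (E2) is Lemma~\ref{lem:tail} with $\ell=1$ and $\lambda=1/N$, combined with a union bound over $k$ and the rounded value of $\|y_k\|^2$. The second follows from (F2) with $S=I$, since $\gamma_k$ is typical.

\medskip\noindent{\em Step 3: choice of rows and columns.}
Let $\bar g_i=\E(g_{ij}\mid x_i)$. By (F1) and Markov's inequality, the sample has the following properties with probability $1-o(1)$. The events of Steps 1 and 2 hold for at least $90\%$ of the choices of $(I,J,T)$. We have $\avg_{i,j}(g_{ij}-\bar g_i)^2\le\sqrt N$. Finally, $\|x_i\|\le C\sqrt d$ for all but a fraction $o(1)$ of the rows. Fix such a sample.

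Suppose that the conclusion fails for some $H$. Then at least a fraction $\delta/2$ of the rows are not good, and so at least a fraction $\delta/4$ are active. Apply Lemma~\ref{lem:scores} to these rows, and draw $(I,J,T)$ uniformly at random. Sampling $J$ perturbs the row averages of $w_{ij}$, $w_{ij}(g_{ij}-\bar g_i)$ and $w_{ij}^2$ by amounts whose mean square over the rows is at most $C\sqrt N/n_1$. By the inequalities of Markov and Chebyshev, we can therefore choose $(I,J,T)$ with three properties. The events of Steps 1 and 2 hold. The matrices $H$ and $D$ disagree on at most a fraction $C\eps$ of the triples in $I\times J\times T$. And at least a fraction $\delta/8$ of the rows in $I$ are active, satisfy (T1) and (T2), and have
\begin{equation}\label{repr}
\avg_{j\in J}w_{ij}=o(1),\qquad\avg_{j\in J}w_{ij}(g_{ij}-\bar g_i)=o(1),\qquad\avg_{j\in J}w_{ij}^2=e_i+o(1).
\end{equation}

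On all other rows set $r_i=0$, so that $w_i=0$. The matrix $r$ has rank at most $(K+2)d$, and $e:=\avg_{i\in I}e_i\ge c\delta/L$. Let $\hat w$ be the rounding of $w$ on $I\times J$. It belongs to the family of Step 2.

Split $\R$ into $n_1$ intervals of equal mass under $q_i$, and match them in increasing order with the points $g_{ij}$, $j\in J$. Let $F_i$ equal $w_{ij}$ on the interval matched with $g_{ij}$, and let $F_i^*=F_i\omega_iq_i$. This matching attains the Wasserstein distance, so (T1) gives, for every bounded Lipschitz $\phi$ with both constants at most $C$,
\begin{equation}\label{coarse}
\int f_i\phi=\int F_i^*\phi+o(1),\quad\int|f_i|\phi=\int|F_i^*|\phi+o(1),\quad\int f_i^\sharp\phi=\int F_iF_i^*\phi+o(1).
\end{equation}
In the same way, \eqref{repr} shows that, for $t$ with density $q_i$,
\begin{equation}\label{orth}
\E F_i(t)^2=e_i+o(1),\qquad\min_{a,b}\E(F_i(t)-at-b)^2=e_i+o(1).
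\end{equation}
Finally, $|F_i^*|\le|F_i|\le1$, and $F_i^*=F_i$ where $q_i\ge1/M$. The complementary set has $q_i$-mass at most $CM^{-2/3}$, by Chebyshev's inequality at distance $M^{1/3}$ from the mean. Thus
\begin{equation}\label{trunc}
\E(F_i(t)-F_i^*(t))^2\le CL^{-4}.
\end{equation}

\medskip\noindent{\em Step 4: monotonicity forces a nonlinear correlation.}
From now on, averages are over $i\in I$ and $k\in T$. Suppose that $j$ contributes to $f_i(g_{ik})$ and that $H$ and $D$ agree on the triple $(i,j,k)$. Then Lemma~\ref{lem:scores}(iii) gives $\hat w_{ij}w_{ik}\ge\hat w_{ij}^2-1/N$. The remaining triples contribute an error of at most $CM\eps/\tau=o(1)$. Using (E2), then (E1), and then \eqref{coarse}, (T2), \eqref{orth} and \eqref{trunc},
\begin{align}
\avg w_{ik}f_i(g_{ik})&\ge\avg f_i^\sharp(g_{ik})-o(1)=\avg\,(f_i^\sharp*\varphi)(\theta_{ik})-o(1)\notag\\
&=\avg_i\int F_iF_i^*q_i-o(1)\ge e-CL^{-2}.\label{signal}
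\end{align}

We now subtract the Hermite components of degree at most one. For a function $F$, put $\Pi F(\theta,z)=(F*\varphi)(\theta)+(F*\varphi)'(\theta)z$. This is the orthogonal projection of $F(\theta+z)$ onto the functions that are affine in $z$. We have $f_{ik}^{[2]}(z_{ik})=f_i(g_{ik})-\Pi f_i(\theta_{ik},z_{ik})$. Write $\|\cdot\|_{(i)}$ for the $L^2$ norm under the law of $(\theta_{ik}^\circ,z_{ik})$. By \eqref{gap}, \eqref{orth} and Pythagoras, $\|\Pi F_i\|_{(i)}^2\le(1-c)e_i+o(1)$. By Cauchy--Schwarz, \eqref{coarse}, (T2) and \eqref{trunc},
\[
\avg_kw_{ik}\Pi f_i(\theta_{ik},z_{ik})\le\sqrt{e_i}\,\|\Pi F_i^*\|_{(i)}+o(1)\le(1-c)e_i+CL^{-2}.
\]
Together with \eqref{signal}, this gives
\begin{equation}\label{lower}
\avg w_{ik}f_{ik}^{[2]}(z_{ik})\ge c\delta/L-CL^{-2}.
\end{equation}

\medskip\noindent{\em Step 5: compression rules it out.}
Draw a uniform partition of $T$ into groups of size $L$, independent signs $s_k$, and a standard normal $\xi$. Let
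\[
\Psi_{ik}=s_k\sign\Big(\xi+\sum_{l\in G(k)}s_lr_{il}\Big).
\]
This matrix belongs to the family of Step 2. The other members of the group of $k$, listed in random order, are within $o(1)$ in total variation of $L-1$ independent uniform indices. Comparing with \eqref{scores}, we get $\E\Psi_{ik}=w_{ik}+o(1)$. By (E2), the left side of \eqref{lower} is therefore $\E\avg_kY_k+o(1)$. We bound $\avg_kY_k$ for every $\Psi$.

Let $V_i=F_i^2*\varphi$. By \eqref{coarse} and Jensen's inequality, $\sigma(f_{ik})^2\le V_i(\theta_{ik})+o(1)$. So (T2), \eqref{hyper} and \eqref{orth} give
\begin{equation}\label{sizes}
\avg_k\sigma_k^4\le\avg V_i(\theta_{ik})^2+o(1)\le L^{-1-c}+o(1).
\end{equation}
By (E1), all but $o(1)n$ columns satisfy $\avg_i|f_{ik}(z_{ik})|\le\sigma_k+o(1)$. For these columns, $|Y_k|\le C\sigma_k+o(1)$, by Cauchy--Schwarz and (E2). Considering the largest $\lambda$ with $k\in T_\lambda$, if there is one, we find that they satisfy
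\[
Y_k\le C\Lambda^{3/4}\sigma_k\Big(L^{-3/4}+\sum_\lambda\lambda^{3/4}\,\mathbf 1\{k\in T_\lambda\}\Big)+o(1).
\]
The other columns contribute $o(1)$ to the average, by (E2). There are at most $C\Lambda$ values of $\lambda$. So H\"older's inequality, (E3) and \eqref{sizes} give
\[
\avg_kY_k\le C\Lambda^{5/2}L^{-3/4}\big(\avg_k\sigma_k^4\big)^{1/4}+o(1)\le C\Lambda^{5/2}L^{-1-c/4}+o(1).
\]
This contradicts \eqref{lower} once $C_1$ is large enough.
\end{proof}

\section{Multidimensional Scaling}\label{sec:mds}

In MDS, the same items play both roles. The resulting symmetry removes the ambiguity of Remark~\ref{rem:quadric}, and the positions themselves can be recovered. As in \cite{ac,abk,ej}, we use triadic comparisons. Our upper bounds apply all the more to a complete ranking of the pairs.

\subsection{Discrete Setting}

The true configuration is $x_1,\dots,x_n\in\R^d$, with squared distances $D$. A competing configuration $x_1',\dots,x_n'$ has squared distances $D'$, and it is an {\em exact embedding} if $\dis(D')=0$.

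No uniqueness can hold when $n\le d+1$. For any increasing $\phi$ and any large $t$, the numbers $t+\phi(D_{ij})$, $i\ne j$, are the squared distances of a configuration close to a regular simplex, and this configuration is an exact embedding in $\R^d$.

\subsection{High-Dimensional Setting}

We work in the MDS model of Section~\ref{sec:main}, with a larger value of $C_*$. The typical distance between two points is of order $\sqrt d$.

\begin{theorem}\label{thm:mds}
Assume \eqref{regime} with $m=n$. With probability at least $1-\delta$, the following holds for every configuration $x_1',\dots,x_n'\in\R^p$ with $p\le Kd-2$ and $\dis(D')\le\eps$.
\begin{itemize}
\item[(a)] There are $a>0$ and $b$ such that $|aD_{ij}'+b-D_{ij}|\le\Gamma\sqrt d\,(\eps+d/n^2)$ for all but a fraction $\delta$ of the pairs $(i,j)$.
\item[(b)] If $p=d$ and $\eps\le d^{-2/3}/\Gamma$, there are a similarity $S$ and a set $A$ of at least $(1-\delta)n$ indices such that
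\[
\big(\avg_{i\in A}\|S(x_i')-x_i\|^2\big)^{1/2}\le\Gamma\sqrt d\,(\eps+d/n^2).
\]
\item[(c)] If $p=d$ and $\eps=0$, the same similarity satisfies
\[
\max_{i\in[n]}\|S(x_i')-x_i\|\le\Gamma\sqrt d\,(1/n+d^{3/2}/n^2).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\eta=c\delta$ and $\bar D=(D-\E D_{12})/\sqrt d$. Apply Theorem~\ref{thm:internal} with $\eta$ in place of $\delta$, and let $\Gamma'$ be the corresponding factor. We obtain increasing affine functions $\ell_i(v)=a_iv+b_i$ such that
\[
|\ell_i(D_{ij}')-\bar D_{ij}|\le\Delta:=\Gamma'(\eps+d/n^2)
\]
for all but a fraction $\eta$ of the pairs. Enlarging $C_*$, we have $\Delta\le\eta/2$.

When $a_i\ne a_j$, let $t_{ij}=(a_ib_j-a_jb_i)/(a_i-a_j)$ be the common value of $\ell_i$ and $\ell_j$ where they cross. We claim that, whatever the $\ell_i$ are, at most a fraction $C\eta$ of the pairs have $|\bar D_{ij}|\le1/\eta$ and $|\bar D_{ij}-t_{ij}|\le\eta$.

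To see this, round $t_{ij}$ to a grid of mesh $\eta$ in $[-2/\eta,2/\eta]$. By (F3), the rounded matrix takes at most $\exp(Cn\log n/\eta^2)=e^{o(1)nd}$ values. For each value, the pairs in question have $z_{ij}$ in a prescribed interval of length $C\eta$. This interval depends on $\gamma_j$ only through $\|x_j\|^2$, which we round as in Step 2 above. By \eqref{lln}, with probability $1-o(1)$, the fraction of such pairs in $I\times T$ is at most $C\eta+o(1)$. Averaging over the choices of $I$ and $T$ proves the claim.

Call $(i,j)$ {\em consistent} if both $\ell_i$ and $\ell_j$ fit it within $\Delta$, if $|\bar D_{ij}|\le1/\eta$, and if $a_i=a_j$ or $|\bar D_{ij}-t_{ij}|>\eta$. Since $\E\bar D_{12}^2\le C$, with probability $1-C\eta$ all but a fraction $C\eta$ of the pairs are consistent. For a consistent pair with $a_i\ne a_j$, the identity
\[
\ell_i(v)-\ell_j(v)=(a_i/a_j-1)(\ell_j(v)-t_{ij}),
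\]
taken at $v=D_{ij}'$, gives $|a_i/a_j-1|\le4\Delta/\eta$. Choose $i$ that is consistent with all but $C\eta n$ indices $j$. If $(i,j)$ and $(j,k)$ are consistent, then
\[
|\ell_i(D_{jk}')-\ell_j(D_{jk}')|\le2\Delta+|a_i/a_j-1|\,|\ell_j(D_{jk}')-\ell_j(D_{ij}')|\le C\Delta/\eta^2.
\]
So the single function $\ell_i$ fits all but a fraction $C\eta$ of the pairs within $C\Delta/\eta^2$.
\end{proof}

Part (a) gives no control over the exceptional pairs. To recover positions, we must exclude errors that are rare but huge. This is where the exact dimension $p=d$ is used.

We record two properties of the sample, which hold with probability $1-C/n$ when $n\ge Cd$. For every $S\subset[n]$, every $A\subset[n]$ with $|A|\ge n/4$, every unit vector $v$ and every $b\in\R$,
\begin{equation}\label{spread}
\|X_S\|^2\le C\big(d+|S|\log(en/|S|)\big),\qquad\sum_{i\in A}|\ip v{x_i}-b|\ge cn.
\end{equation}
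The first is (F2). For the second, thin slabs have small probability by (F1), and slabs form a class of VC dimension at most $Cd$.

For $|A|\ge n/2$, let $\Pi$ now denote the centering projection of $\R^A$. Let $\bar X=\Pi X_A$, and let $\mathcal V$ be its column space. By \eqref{spread}, all $d$ singular values of $\bar X$ are of order $\sqrt n$. A vector is {\em $\eta$-sparse} if it has at most $\eta n$ nonzero entries.

\begin{lemma}\label{lem:sparse}
There is a constant $\vartheta>0$ such that, for every small enough $\eta$ and all $n\ge d/\eta$, the following holds with probability $1-C/n$. Let $|A|\ge(1-\eta)n$, and let $\mathcal T$ be spanned by $k$ vectors $\Pi s$, each with $s\in\R^A$ $\eta$-sparse. Then at most $\sqrt\eta\,k$ of the principal angles between $\mathcal T$ and $\mathcal V$ are less than $\vartheta$.
\end{lemma}

\begin{proof}
Suppose that there are $q>\sqrt\eta\,k$ such angles, so that $q\le\min(k,d)$. Then there are a $d\times q$ matrix $Q$ with orthonormal columns and a matrix $W$ with columns in $\mathcal T$ such that $\|\bar XQ-W\|_F\le C\vartheta\sqrt{nq}$. Let $\Xi=\sign W$. Using the entrywise $\ell_1$ norm and \eqref{spread}, and taking $\vartheta$ small,
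\begin{equation}\label{code}
\ip{\Pi\Xi}{X_AQ}=\ip\Xi{\bar XQ}\ge\|\bar XQ\|_1-2\|\bar XQ-W\|_1\ge cnq.
\end{equation}
The left side is linear in $Q$. At the cost of a factor $2$, we may take $Q$ in a fixed $1/2$-net of the unit ball of the operator norm, with at most $5^{dq}$ elements. For fixed $A,\Xi,Q$, the left side is centered and sub-Gaussian with variance proxy $Cnq$. So \eqref{code} has probability at most $e^{-c'nq}$, where $c'$ does not depend on $\eta$.

There are at most $\exp(C\eta nk\log(1/\eta))$ choices for $A$ and the supports of the $k$ vectors. Given these, the entries of $W$ are quadratic polynomials in at most $\eta nk+kq\le2\eta nk$ variables. By (F3), $\Xi$ takes at most $(C/\eta)^{2\eta nk}$ values. The total number of triples $(A,\Xi,Q)$ is thus at most $\exp(C\sqrt\eta\log(1/\eta)\,nq)\le e^{c'nq/2}$. We conclude with a union bound over these, and over $q$ and $k<q/\sqrt\eta$.
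\end{proof}

\begin{proposition}\label{prp:points}
There is a constant $\eta>0$ such that, for $n\ge Cd$, the following holds with probability $1-C/n$. Let $|A|\ge(1-\eta)n$, $x_i'\in\R^d$, $b\in\R$ and $\Delta\le cd^{-2/3}$. Suppose that each $i\in A$ satisfies $|D_{ij}'+b-D_{ij}|\le\Delta\sqrt d$ for all but $\eta n$ indices $j\in A$. Then there is an isometry $S$ with $\sum_{i\in A}\|S(x_i')-x_i\|^2\le C\Delta^2nd$.
\end{proposition}

\begin{proof}
Let $G=\bar X\bar X^\top$, define $G'$ likewise, and put $E=G'-G$ and $\nu=n\Delta\sqrt d$. Double centering gives
\[
\|E-\Pi Z\Pi\|_F\le\nu,
\]
where the symmetric matrix $Z$ equals $-\frac12(D'+b-D)$ on the exceptional pairs and zero elsewhere. Its columns are $\eta$-sparse. Let $t(q)$ be the Frobenius distance from $E$ to the matrices of rank at most $q$, so that $t(2d)=0$. We claim that, for $1\le q\le2d$,
\begin{equation}\label{recursion}
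t(q)+\nu\le cn\quad\Rightarrow\quad t(\lfloor16\sqrt\eta\,q\rfloor)\le C\,(t(q)+\nu),
\end{equation}
with constants that do not depend on $\eta$.

The matrix $\Pi Z$ is within $t(q)+\nu$ of rank $q+1$. By \cite[Theorem 1.1]{gs}, any matrix has $2r$ columns whose span approximates it, in Frobenius norm, within a factor $\sqrt2$ of its best approximation of rank $r$. Let $\mathcal T$ be this span for $\Pi Z$ and $r=q+1$. Write $P_{\mathcal T}$ for the projection onto it. Since $E$ is symmetric,
\[
\|E-P_{\mathcal T}EP_{\mathcal T}\|_F\le\rho:=6(t(q)+\nu).
\]
By Lemma~\ref{lem:sparse}, $\mathcal T$ has a subspace $\mathcal T_1$ of codimension $j\le4\sqrt\eta\,q$ whose vectors all make an angle of at least $\vartheta$ with $\mathcal V$. Let $E_1=P_{\mathcal T_1}EP_{\mathcal T_1}$. It differs from $P_{\mathcal T}EP_{\mathcal T}$ by a matrix of rank at most $2j$. Since $G+E=G'$ has rank at most $d$, the matrix $G+E_1$ is within $\rho$ of rank $d+2j$.

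There is a linear map of norm at most $C$ that sends $\mathcal V$ and $\mathcal T_1$ isometrically onto orthogonal subspaces. Applying it on both sides shows that the direct sum $G\oplus E_1$ is within $C\rho$ of rank $d+2j$. The $d$ nonzero singular values of $G$ are of order $n$ and exceed $C\rho$, so they are among the $d+2j$ largest. Hence $E_1$ is within $C\rho$ of rank $2j$, and $E$ is within $C\rho$ of rank $4j$. This proves \eqref{recursion}.

Starting from $q=2d$, we reach $q=0$ after at most $1+\log(2d)/\log(1/(16\sqrt\eta))$ applications of \eqref{recursion}. For $\eta$ small enough, the accumulated factor is at most $Cd^{1/6}$. The assumption on $\Delta$ keeps the hypothesis of \eqref{recursion} valid at each step, and we obtain
\begin{equation}\label{apriori}
\|E\|_F\le Cd^{1/6}\nu=Cnd^{2/3}\Delta .
\end{equation}
This is as small a multiple of $n$ as we wish.

It remains to remove the factor $d^{1/6}$. Let $P$ be the projection onto $\mathcal V$. By \eqref{spread}, every $\eta$-sparse $s$ satisfies $\|P\Pi s\|\le C\sqrt{\eta\log(1/\eta)}\,\|s\|$. Sparsity also gives $\|Z-\Pi Z\Pi\|_F\le C\sqrt\eta\,\|Z\|_F$. For $\eta$ small, it follows that $\|PE\|_F\le\frac14\|E\|_F+2\nu$.

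By \eqref{apriori}, $PG'P$ is invertible on $\mathcal V$, with inverse of norm at most $C/n$. Since $G'$ has rank at most $d$, its Schur complement vanishes:
\[
P^\perp EP^\perp=(P^\perp EP)(PG'P)^{-1}(PEP^\perp).
\]
By \eqref{apriori} again, this matrix has Frobenius norm at most $\frac14\|E\|_F$. Therefore $\|E\|_F\le2\|PE\|_F+\frac14\|E\|_F$, and so $\|E\|_F\le16\nu$. Finally, by \cite[Lemma 5.4]{tu}, some orthogonal matrix $O$ satisfies $\|\bar X'O-\bar X\|_F\le C\|G'-G\|_F/\sigma_d(\bar X)$, where $\sigma_d$ is the least singular value. The right side is at most $C\Delta\sqrt{nd}$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Apply (a) with $\delta\eta^2$ in place of $\delta$, where $\eta$ is as in Proposition~\ref{prp:points}. Write the resulting bound as $\Delta\sqrt d$, and rescale the $x_i'$ so that $a=1$. Let $A$ be the set of indices $i$ for which at most $\eta n$ pairs $(i,j)$ are exceptional. Then $|A|\ge(1-\delta\eta)n$. After enlarging $C_*$ we have $\Delta\le cd^{-2/3}$, and Proposition~\ref{prp:points} gives (b).

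By Markov's inequality, at least $0.6n$ indices satisfy $\|S(x_j')-x_j\|\le h:=C\Delta\sqrt d$. When $\eps=0$ we have $h\le\Gamma d^{3/2}/n^2\le c$. Apply Theorem~\ref{thm:external} to each $x_i$, with the other points as objects. The total failure probability is at most $ne^{-cd}$, and (c) follows.
\end{proof}

\subsection{Incomplete and Noisy Setting}

Suppose that $n_*$ triples $(i,j,k)$ are drawn independently and uniformly from $[n]^3$. For each we are told whether $D_{ij}<D_{ik}$. The answers are independent, and each is wrong with a probability that is unknown, may depend on the triple, and is at most $(1-h)/2$.

\begin{corollary}\label{cor:noise}
Suppose that $n_*h^2\ge Cnd$, and that \eqref{regime} holds with $m=n$ and
\[
\eps=\frac C\delta\,\frac{nd}{n_*h^2}\log\frac{n_*h^2}{nd}.
\]
Let $(x_i')$ be a configuration in $\R^d$ that contradicts the fewest answers. With probability at least $1-2\delta$, it satisfies part (a) of Theorem~\ref{thm:mds}, and also part (b) if $\eps\le d^{-2/3}/\Gamma$.
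\end{corollary}

\begin{proof}
Condition on the points. The classifiers $(i,j,k)\mapsto\mathbf 1\{D_{ij}'<D_{ik}'\}$ form a class of VC dimension at most $V=Cnd$, by (F3) or \cite{alon}, and the class contains the Bayes classifier. Under this noise condition, empirical risk minimization has expected excess risk at most $CV(1+\log(n_*h^2/V))/(n_*h)$ \cite{mn}. The excess risk is at least $h\dis(D')$. By Markov's inequality, $\dis(D')\le\eps$ with probability at least $1-\delta$.
\end{proof}

The next result shows that the rate in part (b) is optimal up to logarithmic factors. This holds for complete data, where $n_*=n^3$, and for the subsampled data of Corollary~\ref{cor:noise} with $h$ fixed.

\begin{proposition}\label{prp:lower}
Let $n\ge Cd$ and $n_*\ge nd$, and fix any set of at most $n_*$ triples. With probability at least $1/2$, there is a configuration $(x_i')$ in $\R^d$ that agrees with $(x_i)$ on all these triples and has the following property. For every similarity $S$, at least $n/10$ indices satisfy $\|S(x_i')-x_i\|\ge c\sqrt d\cdot nd/n_*$.
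\end{proposition}

\begin{proof}
Let $A_0$ consist of the $\lfloor n/2\rfloor$ indices that appear in the most triples. Each other index appears in at most $6n_*/n$ of them. Draw $(x_i')$ independently from the conditional law of the configuration given the true answers and $(x_i)_{i\in A_0}$. It has the same law as $(x_i)$, gives the same answers, and coincides with it on $A_0$.

Fix $i\notin A_0$ and condition on $(x_j)_{j\ne i}$. By (F3), the answers divide the possible values of $x_i$ into at most $(Cn_*/(nd))^d$ cells. Given its cell and $(x_j')$, the point $x_i$ has its original law restricted to that cell. Its original density is at most $(2\pi)^{-d/2}$, so a ball of radius $\rho\sqrt d$ has probability at most $(C\rho)^d$. Summing over cells,
\[
\mathbb P\big(\|x_i-x_i'\|\le\rho\sqrt d\big)\le(C\rho\,n_*/(nd))^d\le2^{-d}\quad\text{for }\rho=c\,nd/n_*.
\]
With probability at least $1/2$, then, $(x_i')$ satisfies \eqref{spread} and at least $0.4n$ indices have $\|x_i-x_i'\|>\rho\sqrt d$.

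Suppose that $\|S(x_i')-x_i\|\le\rho'\sqrt d$ for all but $n/10$ indices. Then $\|S(x_i')-x_i'\|\le\rho'\sqrt d$ on a set $A\subset A_0$ with $|A|\ge n/4$. By \eqref{spread}, every affine function $\ell$ satisfies $\sum_{i\le n}\ell(x_i')^2\le C\sum_{i\in A}\ell(x_i')^2$. Applied to each coordinate of $S-\mathrm{id}$, this gives $\sum_{i\le n}\|S(x_i')-x_i'\|^2\le C\rho'^2nd$. But at least $0.3n$ indices have $\|S(x_i')-x_i'\|\ge(\rho-\rho')\sqrt d$. Hence $\rho'\ge c\rho$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Range and rates}
Our argument needs $d$ to exceed a power of $\log n$, so it does not cover a fixed dimension. We do not determine the best constant in the condition $n\ge Cd$, nor whether the powers of $\log(n/d)$ are necessary. Optimality is proved for part (b) of Theorem~\ref{thm:mds}. We do not claim it for the uniform bound in part (c).

\paragraph{Distances and positions}
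Part (b) requires a smaller discordance than part (a), and some such requirement is unavoidable. Take standard normal points and split them into $q=\lceil d^{1/3}\rceil$ equal classes. Replace the last $q$ coordinates of each point by a huge multiple of the indicator vector of its class. A comparison $(i,j,k)$ changes only if $j$ or $k$ is in the class of $i$, or if the deleted coordinates decided it. The expected discordance is thus $O(1/q+\sqrt{q/d})=O(d^{-1/3})$, and yet the new configuration consists of $q$ tight clusters. The critical discordance for recovering positions lies between about $d^{-2/3}$ and $d^{-1/3}$, and we do not know its order.

\paragraph{Computation}
Our guarantees apply to any configuration that fits the comparisons, however it was found, and the fit can be checked from the data. We do not give an efficient algorithm for finding one.

\end{document}
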